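\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\ph}{\mathfrak{ph}}
\newcommand{\ipp}{\mathfrak{ipp}}
\newcommand{\ftp}{\mathfrak{ftp}}
\newcommand{\bd}{\partial_\infty}
\newcommand{\N}{\mathcal N}

\title{Prescribing the penetration of geodesics\\ by a covering argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parkkonen and Paulin proved that, in negative curvature, a geodesic can be given any large enough penetration in one member of an almost disjoint family of convex sets, while its penetration in the others stays bounded. We give a short proof of this theorem, of their unclouding theorem and of the existence of Hall rays, with smaller constants. Their main construction is replaced by a lemma on finite covers of a connected set.
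\end{abstract}

\section{Introduction}

Geodesics that keep away from a family of obstacles in a negatively curved space have been produced by several methods. Dani \cite{Dan} and Mayeda--Merrill \cite{MM} used Schmidt games and their variants. In manifolds of dimension at least $3$, Schroeder \cite{Sch} and Borb\'ely \cite{Bor} found such lines through a given point. Parkkonen and Paulin \cite{PP1,PP2} showed that shrinking disjoint horoballs by a universal amount lets a ray through, and in \cite{PP2} that the penetration in one obstacle can also be given an exact value.

In this paper, we give a simpler proof of the main results of \cite{PP2}. There, the geodesic is the limit of an infinite sequence of corrections, and much of the work lies in estimating how each correction moves all the earlier entry and exit points. We argue as follows instead. If no suitable geodesic existed, finitely many shadows of obstacles would cover a certain connected set at infinity. But a connected finite union of these shadows lies in a fixed enlargement of its largest member, and our connected set is too big for that.

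\medskip
For a ball or horoball $H$, let $\varphi_H$ be the signed distance to $\partial H$, positive inside, and let $H[\mu]=\{\varphi_H\ge\mu\}$. The first result is \cite[Theorems 1.1 and 4.1]{PP2}, where $\mu=1.534$.

\begin{theo}\label{A}
Let $X$ be a proper geodesic CAT$(-1)$ space with extendible geodesics and nonempty arcwise connected boundary. Let $(H_\alpha)$ be balls or horoballs with pairwise disjoint interiors, and let $\mu>\log 3\approx1.0986$. Every point of $X-\bigcup H_\alpha$ is the origin of a geodesic ray missing all the $H_\alpha[\mu]$. If $H_{\alpha_0}$ is a horoball, some geodesic line starting from its center misses all the $H_\alpha[\mu]$ with $\alpha\ne\alpha_0$.
\end{theo}

We recall some terms from \cite{PP2}. A set is \emph{$\epsilon$-convex} if it is the closed $\epsilon$-neighborhood $\N_\epsilon D$ of a nonempty convex set $D$, and horoballs are called $\infty$-convex. For a geodesic ray or line $\gamma$ from $\xi$ to $\eta$, the length of $\gamma\cap C$ is denoted by $\ell_C(\gamma)$. For a ball or horoball $H$, put
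$$\hgt_H(\gamma)=\sup\varphi_H\circ\gamma,\quad \ph_H(\gamma)=2\max\{0,\hgt_H(\gamma)\},\quad \ipp_H(\gamma)=2\max\{0,\varphi_H(x)\},$$
where $x$ is the closest point to $\eta$ on the geodesic between $\xi$ and the center of $H$. Horoballs have radius $\infty$. Here is the main theorem.

\begin{theo}\label{B}
Let $X$ be a complete simply connected Riemannian manifold of dimension at least $3$ and curvature at most $-1$. Let $\epsilon\in\;]0,\infty]$ and $\delta\ge0$, let $(C_n)_{n\ge0}$ be $\epsilon$-convex subsets with $\diam(C_m\cap C_n)\le\delta$ for $m\ne n$, and put $c_0=32+4\delta+16\log^+(1/\epsilon)$. Let $h\in\mathbb R$, and assume one of the following.
\begin{itemize}
\item[(a)] $C_0$ is a ball or horoball of radius $R$, the map $f$ is $\ph_{C_0}$ or $\ipp_{C_0}$, and $c\le h\le 2R-3$, where $c=c_0$. If $\delta=0$ and all the $C_n$ are balls or horoballs, one may take $c=6$.
\item[(b)] $C_0=\N_\epsilon L$, where $\epsilon<\infty$ and $L\neq X$ is a complete totally geodesic submanifold. Either $\dim L\ge2$, or $L$ is a line and all the $C_n$ are $\epsilon$-neighborhoods of lines. The map $f$, with values in $[0,\infty]$, is continuous and differs from $\ell_{C_0}$ by at most $\kappa$, and $h\ge c=c_0+\epsilon+\kappa$.
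\end{itemize}
Then:
\begin{enumerate}
\item[(1)] From every $\xi\in X\cup\bd X$ outside $C_0\cup\bd C_0$ starts a geodesic ray or line $\gamma$ with $f(\gamma)=h$, such that $\ell_{C_n}(\gamma)\le c$ whenever $n\ge1$ and $\gamma$ is in $C_n$ at some time more than $\delta$ after entering $C_0$.
\item[(2)] There is a geodesic line $\gamma$ with $f(\gamma)=h$ and $\ell_{C_n}(\gamma)\le c$ for all $n\ge1$.
\end{enumerate}
\end{theo}

This contains \cite[Theorems 5.1, 5.2, 5.7 and 5.9]{PP2}. Indeed, the constant there is about $6.5032$ for horoballs with disjoint interiors. Otherwise, by the list of constants in \cite[\S4.2]{PP2}, it is at least $33\,e^\delta\coth\epsilon>c_0$, plus $\epsilon+\kappa$ in case (b).

Now let $M$ be a complete connected Riemannian manifold of dimension at least $3$ and curvature at most $-1$. If $M$ has finite volume and $e$ is an end, let $\hgt_e$ be the Busemann function of $e$, zero on the boundary of the maximal Margulis neighborhood of $e$ and positive inside. The spectra $\operatorname{MaxSp}(M,e)$ and $\operatorname{LimsupSp}(M,e)$ consist of the values of $\sup_t\hgt_e(\gamma(t))$ and of $\limsup_{t\to+\infty}\hgt_e(\gamma(t))$ on the locally geodesic lines $\gamma$.

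\begin{theo}\label{C}
(1) If $M$ has finite volume, then for every end $e$, both $\operatorname{MaxSp}(M,e)$ and $\operatorname{LimsupSp}(M,e)$ contain $[3,+\infty]$.

(2) If $x\in M$ and $3/2\le d\le\operatorname{inj}_Mx-3$, some locally geodesic line is at distance $d$ from $x$ at time $0$, and farther at all other times.

(3) Let $L$ be a compact embedded totally geodesic submanifold of positive dimension and codimension, such that $\N_\epsilon L$ is a tubular neighborhood. There are $c,c'$, depending only on $\epsilon$, such that every $h\ge c$ is a fellow-traveling time along $L$ (see Section \ref{sec:max}) of a locally geodesic line whose other such times are at most $c'$.
\end{theo}

These are \cite[Theorems 1.2, 1.6, 1.3 and 1.4]{PP2}, where the intervals are $[4.2,+\infty]$, $[6.8,+\infty]$ and $[2,\operatorname{inj}_Mx-54]$. Half-lines in such spectra go back to Hall \cite{Hal}. See \cite{SS,AMU} for surfaces, and \cite{CWZ,WY} for simultaneous approximation. We do not revisit the applications in \cite{PP2} to geometrically finite manifolds of infinite volume and to arithmetic.

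No result of \cite{PP1,PP2} is used below, but several of their ideas are. The comparison of shadows with balls at infinity, and the quadratic separation of these balls, come from \cite{PP1}, whose uncovering theorem needs metric assumptions on the boundary. From \cite{PP2} we take the use of a connected part of a level set of $f$, the passage from (1) to (2) in Theorem \ref{B} by reversing the geodesic, and the approach to Hall rays by successive approximations. Absorbing small sets into a larger neighbor, as in Lemma \ref{cover}, is a familiar device, for instance in the saturated unions of Bell--Dranishnikov \cite{BD}. Mackay and Sisto \cite{MS} treat a related avoidance problem by rerouting arcs. Apart from basic comparison geometry, the only outside input to Theorems \ref{A} and \ref{B} is the Phragm\'en--Brouwer property of spheres.

Section \ref{sec:vis} describes the obstacles as seen from a point. Section \ref{sec:cov} contains the covering lemma and the proof of Theorem \ref{A}. Theorem \ref{B} is proved in Section \ref{sec:pre}, and Theorem \ref{C} in Section \ref{sec:app}. Sections \ref{sec:conv} and \ref{sec:gen} are not needed for Theorem \ref{A} or for the Hall rays.

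\section{On shadows in CAT$(-1)$ spaces}\label{sec:vis}

\subsection{Notation and background}

Let $X$ be a proper geodesic CAT$(-1)$ space (see \cite{BH}), and write $(y|z)_x=\frac12\big(d(x,y)+d(x,z)-d(y,z)\big)$. The first assertion below and its proof are due to Nica and \v Spakula \cite[Theorem 5.1]{NS}. The other two are classical.

\begin{lemm}\label{cat}
Let $x,y,z,w\in X$ and $D=d(x,[y,z])$.
\begin{itemize}
\item[(i)] $e^{-(y|z)_x}\le e^{-(y|w)_x}+e^{-(w|z)_x}$.
\item[(ii)] If $\angle_x(y,z)\ge\pi/2$, then $e^{(y|z)_x}\le\sqrt2$.
\item[(iii)] $D-\log2\le\log\cosh D\le(y|z)_x\le D$.
\end{itemize}
\end{lemm}

\begin{proof}
(i) With $E=e^{d/2}$, the claim reads
$$E(y,z)E(x,w)\le E(y,w)E(x,z)+E(w,z)E(x,y).$$
Some quadrilateral in the hyperbolic plane has the same sides as $(x,y,w,z)$ and diagonals at least as long \cite[II.1.11]{BH}, so we may work in the upper halfplane. There $E(u,v)=(|u-v|+|u-\bar v|)/(2\sqrt{\operatorname{Im}u\operatorname{Im}v})$. The denominators cancel, and the claim is the sum of the sixteen Euclidean Ptolemy inequalities obtained by conjugating any subset of the four points.

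(ii) The law of cosines gives $\cosh d(y,z)\ge\cosh d(x,y)\cosh d(x,z)$. The left side is at most $\frac12e^{d(y,z)}+\frac12$, and the right side is at least $\frac14e^{d(x,y)+d(x,z)}+\frac12$.

(iii) Let $q$ be the closest point to $x$ on $[y,z]$. The same law at $q$ gives $\cosh D\le\cosh d(x,y)/\cosh d(q,y)\le e^{d(x,y)-d(q,y)}$. Multiply by the analogous inequality for $z$. The outer inequalities are clear.
\end{proof}

Gromov products extend continuously to $y,z\in\bd X$, and so does the lemma. Fix a viewpoint $\xi\in X\cup\bd X$, and let $\Sigma=\bd X-\{\xi\}$. Let $b=d(\xi,\cdot)$ if $\xi\in X$. Otherwise, let $b$ be a Busemann function of $\xi$, decreasing towards $\xi$. Put
$$\rho(y,z)=\exp\tfrac12\big(d(y,z)-b(y)-b(z)\big).$$
This function extends continuously to $X\cup\Sigma$. It satisfies the triangle inequality, by Lemma \ref{cat}(i) with $x=\xi$ or $x\to\xi$. On $\Sigma$, it is the visual distance of Bourdon \cite{Bou} or the Hamenst\"adt distance. It induces the usual topology, and $\rho(y,\eta)\to\infty$ as $\eta\to\xi\in\bd X$. Diameters in $\Sigma$ refer to $\rho$. From the definitions, for $x\in X$,
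\begin{gather}
\rho(x,y)\ge e^{-b(x)},\text{ with equality if $x$ lies between $\xi$ and $y$},\label{e1}\\
\rho(y,z)=e^{-b(x)}\,e^{(\xi|y)_x+(\xi|z)_x-(y|z)_x}.\label{e2}
\end{gather}
For $\eta\in\Sigma$, let $\gamma_\eta$ be the geodesic from $\xi$ to $\eta$, with $b(\gamma_\eta(t))=t$. We write $f(\eta)$ for $f(\gamma_\eta)$. The maps $\ph_H$ and $\ipp_H$ are continuous from $\Sigma$ to $[0,\infty]$, by the continuity of closest points. For $C\subset X$, let
$$\tau(C)=\inf_Cb,\qquad r(C)=e^{-\tau(C)},\qquad\rho(\eta,C)=\inf_{y\in C}\rho(\eta,y).$$
We think of $r(C)$ as the apparent size of $C$. Objects attached to $C'$ or $C_n$ are written $r'$, $r_n$, $\ell_n$, and so on.

\subsection{Looking at balls and horoballs}

In this subsection, $H$ and $H'$ are balls of positive radius or horoballs, with centers $o$ and $o'$, and $\xi\notin H\cup H'\cup\{o,o'\}$. Let $r=r(H)$ and $g(y)=\rho(y,o)/r$.

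\begin{lemm}\label{ball}
Let $\eta\in\Sigma$.
\begin{itemize}
\item[(i)] $\frac12e^{-\hgt_H(\eta)}\le g(\eta)\le e^{-\hgt_H(\eta)}$.
\item[(ii)] If $y\notin H\cup\{o,\xi\}$, then $g(y)$ is unchanged when $\xi$ and $y$ exchange roles.
\item[(iii)] If $\gamma_\eta$ meets $H$, then $2\hgt_H(\eta)\le\ell_H(\eta)\le2\hgt_H(\eta)+2\log2$.
\item[(iv)] If $H$ and $H'$ have disjoint interiors, then $\rho(o,o')\ge\sqrt{rr'}$.
\end{itemize}
\end{lemm}

\begin{proof}
For a ball of radius $R$ we have $r=e^{R-b(o)}$, so $g(y)=e^{(\xi|y)_o-R}$ by \eqref{e2}. This gives (ii), and also (i) by Lemma \ref{cat}(iii). That lemma also gives
$$d(y,z)\le2\hgt_H(\eta)-\varphi_H(y)-\varphi_H(z)+2\log2\qquad\text{for }y,z\in\gamma_\eta,$$
whence the upper bound in (iii). The lower bound holds as $\varphi_H$ is $1$-Lipschitz. Assertion (iv) restates $d(o,o')\ge R+R'$. For a horoball, $\varphi_H$ is the increasing limit of the functions $\varphi_B$ of balls $B\subset H$ whose centers tend to $o$, and all these relations pass to the limit.
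\end{proof}

We use $U=\{g<1/3\}\subset\Sigma$ as a shadow of $H$, and $V=\{g<2/3\}\subset\Sigma$ as its enlargement. Note that $\diam V\le\frac43r$.

\begin{lemm}\label{nest}
If $H$ and $H'$ have disjoint interiors, $r'\le r$ and $V'$ meets $U$, then $r'<r/4$ and $V'\subset V$.
\end{lemm}

\begin{proof}
Let $\theta=\sqrt{r'/r}\le1$ and $\eta\in U\cap V'$. By Lemma \ref{ball}(iv),
\begin{equation}\label{e3}
\theta\le\rho(o,o')/r<g(\eta)+\tfrac23\theta^2 .
\end{equation}
As $g(\eta)<1/3$, we get $(1-\theta)(1-2\theta)>0$, so $\theta<1/2$. Hence $\diam V'\le\frac43r'<r/3$, and $g<2/3$ on $V'$.
\end{proof}

\subsection{Looking at $\epsilon$-convex subsets}\label{sec:conv}

Let $C$ be $\epsilon$-convex and $\tau=\tau(C)$. Given $\delta\ge0$, put
$$T(\eta)=-\log\rho(\eta,C),\qquad\lambda=3+2\log^+(1/\epsilon),\qquad\Delta=2\lambda+\delta .$$
Thus $\Delta\ge6$ and $c_0=4\Delta+8$. Up to $\lambda$, the numbers $\tau$ and $T(\eta)$ are the entry and exit times of $\gamma_\eta$.

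\begin{lemm}\label{times}
If $\gamma_\eta(t)\in C$, then $\tau\le t\le T(\eta)$. If $\tau+\lambda\le t\le T(\eta)-\lambda$, then $\gamma_\eta(t)\in C$.
\end{lemm}

\begin{proof}
Let $x=\gamma_\eta(t)$. The first claim holds since $\rho(\eta,x)=e^{-t}$. For the second, we may assume $\epsilon\le1$, as $C$ is $1$-convex otherwise. Write $C=\N_\epsilon D$ and $u=\epsilon^2/5>e^{\epsilon-\lambda}$. Since $b$ and $\log\rho(\eta,\cdot)$ are $1$-Lipschitz, there are $p,q\in D$ with $e^{b(p)}\le ue^t$ and $\rho(\eta,q)\le ue^{-t}$. Then $\rho(x,q)\le(1+u)e^{-t}$, and $e^{-t}\le u\,\rho(p,q)$ by \eqref{e1}. Hence $\rho(p,x)\le(1+u+u^2)\rho(p,q)$. By Lemma \ref{cat}(iii),
$$\cosh d(x,D)\le e^{(p|q)_x}=\frac{e^t\rho(x,q)\,\rho(p,x)}{\rho(p,q)}\le(1+u)(1+u+u^2)\le1+\frac{\epsilon^2}2\le\cosh\epsilon.$$
So $x\in C$.
\end{proof}

\begin{lemm}\label{two}
Let $C,C'$ be $\epsilon$-convex, with $\diam(C\cap C')\le\delta$.
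\begin{itemize}
\item[(i)] Assume $r'\le r<\infty$, and let $W=\{T'>\tau'+\Delta\}\subset\Sigma$. Then $\diam W\le3r'$, and all $\eta,\eta'\in W$ satisfy
$$r'\le e^\Delta\rho(\eta,C)\qquad\text{and}\qquad T(\eta')\ge T(\eta)-\Delta-2.$$
\item[(ii)] Assume that $\ell_C(\eta)\ge\lambda+\delta$, that $\ell_{C'}(\eta)>\Delta$, and that $\gamma_\eta$ is in $C'$ at some time more than $\delta$ after entering $C$. Then $r'\le r$.
\end{itemize}
\end{lemm}

\begin{proof}
(i) By Lemma \ref{cat}(iii) and convexity, $\rho\le2r'$ on $C'\times C'$. So $\diam W\le(2+2e^{-\Delta})r'\le3r'$. We have $T(\eta)\le\tau'+\Delta$, for otherwise Lemma \ref{times} keeps $\gamma_\eta$ in $C\cap C'$ from time $\tau'+\lambda$ for longer than $\delta$. This is the first inequality. It gives $\rho(\eta',C)\le\rho(\eta,C)+3r'\le4e^\Delta\rho(\eta,C)$, whence the second.

(ii) Let $\gamma_\eta$ be in $C$ during $[s,t]$ and in $C'$ during $[s',t']$. The least of $t-s$, $t'-s'$, $t'-s$, $t-s'$ is at most $\delta$, and the first three exceed $\delta$. So $s'\ge t-\delta\ge\tau+\lambda$. But $s'\le\tau'+\lambda$ by Lemma \ref{times}.
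\end{proof}

\section{The main argument}\label{sec:cov}

\subsection{Covering a continuum}

A \emph{continuum} is a nonempty compact connected set.

\begin{lemm}\label{cover}
Let $U_n\subset V_n$, for $n$ in any index set, be open subsets of a topological space, and let $r_n$ be real numbers. Assume that
$$r_n\le r_m\ \text{ and }\ V_n\cap U_m\ne\emptyset\quad\Longrightarrow\quad V_n\subset V_m .$$
If a continuum $Z$ is contained in no $V_n$, then some point of $Z$ lies in no $U_n$.
\end{lemm}

\begin{proof}
Join two indices by an edge if their sets $U$ meet. We claim that if $F$ is a finite connected set of vertices, and $m\in F$ has the largest $r_m$, then $\bigcup_{i\in F}U_i\subset V_m$. Let $F'$ be a component of $F-\{m\}$. By induction on the number of vertices, $\bigcup_{i\in F'}U_i\subset V_n$ for some $n\in F'$. This union meets $U_m$, so $V_n\subset V_m$. The claim follows.

If the $U_n$ covered $Z$, finitely many of them, each meeting $Z$, would do so. Their indices would form a connected graph, and $Z$ would lie in one $V_m$.
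\end{proof}

\subsection{Unclouding}

Theorem \ref{A} follows from the next statement and Lemma \ref{ball}(i). Balls of radius $0$ may be discarded.

\begin{prop}\label{uncloud}
Let $X$ and $(H_\alpha)$ be as in Theorem \ref{A}. If $\xi\in X-\bigcup H_\alpha$, some $\eta\in\Sigma$ has $g_\alpha(\eta)\ge1/3$ for all $\alpha$. If $\xi$ is the center of a horoball $H_{\alpha_0}$, the same holds for all $\alpha\ne\alpha_0$.
\end{prop}

\begin{proof}
By Lemmas \ref{nest} and \ref{cover}, we only need a continuum $Z\subset\Sigma$ contained in no $V_\alpha$. In the first case take $Z=\bd X$. The geodesic from $o_\alpha$ to $\xi$ extends to some $w\in\bd X$, and $g_\alpha(w)=1/r_\alpha>1$.

In the second case, normalize $b$ to vanish on $\partial H_{\alpha_0}$. Then $r_\alpha\le1$ and $\diam V_\alpha\le4/3$ for $\alpha\neq\alpha_0$. An arc of $\bd X$ ending at $\xi$ contains a subarc $Z\subset\Sigma$ of larger diameter.
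\end{proof}

\section{Prescribing one penetration}\label{sec:pre}

From now on, $X$ is a manifold as in Theorem \ref{B}. We apply Lemma \ref{cover} inside a level set of $f$.

\subsection{Finding continua in level sets}

We use the Phragm\'en--Brouwer property \cite[Chapter II]{Wil}: \emph{if a closed subset of a sphere of dimension at least $2$ separates two points, then so does one of its components.} This is where $\dim X\ge3$ is needed.

\begin{lemm}\label{level}
Let $C$ be closed and convex, with $\xi\notin C\cup\bd C$. Let $f:\Sigma\to[0,\infty]$ be continuous, and assume that $\gamma_\eta$ meets $C$ whenever $f(\eta)\ge h$. Let $K\subset\{f>h\}$ be nonempty and connected. Then there is a continuum $Z\subset\{f=h\}$ with
$$\diam Z\ge\min\{\rho(z,\zeta)/2,\ r(C)/4\}\qquad\text{for all }z\in Z,\ \zeta\in K.$$
\end{lemm}

\begin{proof}
If $\xi\in\bd X$, let $w=\xi$, and note that $f<h$ near $w$. If $\xi\in X$, let $p$ be its closest point on $C$, and let $\gamma_w$ be the ray opposite to $[\xi,p]$. A ray from $\xi$ that meets $C$ makes an angle at most $\pi/2$ with $[\xi,p]$. So $f(w)<h$, and $\rho(\cdot,w)\ge1/\sqrt2$ on $\{f=h\}$ by Lemma \ref{cat}(ii). In both cases, $\{f=h\}$ is compact and separates $w$ from $K$ in the sphere $\bd X$. Let $Z$ be a component that still does.

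Let $z\in Z$, and suppose $\diam Z<s<r(C)/4$. Take $x\in\gamma_z$ with $e^{-b(x)}=\sqrt2\,s$, and consider the hemisphere $O=\{\eta\in\bd X:\angle_x(z,\eta)<\pi/2\}$. By \eqref{e2},
$$\rho(z,\eta)=\sqrt2\,s\;e^{(\xi|\eta)_x-(z|\eta)_x}.$$
By Lemma \ref{cat}(ii), this is at least $s$ outside $O$ and at most $2s$ on $O$. So the connected set $\bd X-O$ misses $Z$ and contains $w$. Hence $K\subset O$, and $\rho(z,\zeta)\le2s$ for $\zeta\in K$. Let $s$ decrease to $\diam Z$.
\end{proof}

\begin{lemm}\label{sphere}
Let $H$ be a ball or horoball of center $o$ and radius $R$, with $\xi\notin H\cup\{o\}$, and let $6\le h\le2R-3$. Let $f=\ph_H$ and $a=e^{-h/2}$, or $f=\ipp_H$ and $a=\sqrt2\,e^{-h/2}$. Then $g\le a<1/14$ and $\ell_H\ge h-3$ on $\{f=h\}$, and this set contains a continuum of diameter at least $ar/8$.
\end{lemm}

\begin{proof}
We have $g\le a$ on $\{f\ge h\}$, and $g\ge a/2$ on $\{f=h\}$. For $\ph_H$, this is Lemma \ref{ball}(i). For $\ipp_H$, let $f(\eta)\ge h$ with $\eta\neq o$, and let $x$ be the point in the definition of $\ipp_H$. By \eqref{e2},
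$$g(\eta)=e^{-f(\eta)/2}\,e^{(\xi|\eta)_x-(o|\eta)_x}.$$
Now use Lemma \ref{cat}(ii): we have $\angle_x(\xi,\eta)\ge\pi/2$, and also $\angle_x(o,\eta)\ge\pi/2$ if $f(\eta)<2R$.

By Lemma \ref{ball}(i) and (iii), it follows that $\ell_H\ge-2\log(2a)\ge h-3$ on $\{f\ge h\}$. Let $\zeta$ be the endpoint of the geodesic from $\xi$ through $o$, so that $\zeta=o$ for a horoball. Then $f(\zeta)=2R>h$ and $\rho(o,\zeta)=re^{-R}\le ar/4$. Thus $\rho(\cdot,\zeta)\ge ar/4$ on $\{f=h\}$. Apply Lemma \ref{level} with $K=\{\zeta\}$.
\end{proof}

\subsection{Avoiding balls and horoballs}

\begin{prop}\label{disj}
Let $(H_n)$ be balls or horoballs with disjoint interiors, and let $\xi,f,h$ be as in Lemma \ref{sphere} for $H=H_0$.
\begin{enumerate}
\item[(1)] Some $\eta\in\Sigma$ has $f(\eta)=h$, $g_0(\eta)<1/14$, and $g_n(\eta)\ge1/3$ for every $n\ne0$ with $r_n\le r_0$.
\item[(2)] Some geodesic line $\gamma$ has $f(\gamma)=h$ and $\hgt_{H_n}(\gamma)\le\log4$ for all $n\ne0$.
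\end{enumerate}
\end{prop}

\begin{proof}
(1) The $H_n$ with $r_n\le r_0$ neither contain $\xi$ nor are centered at it. Let $Z$ be given by Lemma \ref{sphere}. By Lemmas \ref{nest} and \ref{cover}, it suffices to exclude $Z\subset V_n$ with $n\ne0$ and $\theta=\sqrt{r_n/r_0}\le1$. In that event, since $Z\subset U_0$, Lemma \ref{nest} and \eqref{e3} give $\theta<1/2$ and $\theta<a+\frac23\theta^2$. Hence $\theta<\frac32a$, and then $\theta<a+\frac32a^2<\frac98a$. So
$$\diam Z\le\tfrac43\theta^2r_0<\tfrac{27}{16}a^2r_0<ar_0/8,$$
a contradiction.

(2) Apply Proposition \ref{uncloud} from the viewpoint $o_0$, omitting $H_0$ if it is a ball. Take the resulting point at infinity as the viewpoint $\xi$. It is not the center of any $H_n$, and $g_n(o_0)\ge1/3$ for all $n\ne0$ by Lemma \ref{ball}(ii). Let $\eta$ be given by (1). If $r_n>r_0$, then $g_n(\eta)\ge\frac13-\frac1{14}>\frac14$ by the triangle inequality. Conclude by Lemma \ref{ball}(i).
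\end{proof}

This proves Theorem \ref{B}(a) in the case $c=6$. Indeed, a height at most $\log4$ gives a length at most $2\log8<6$, by Lemma \ref{ball}(iii). For assertion (1), a set $C_n$ met after entering $C_0$ with $\ell_n(\eta)>6$ is $1$-convex, as is $C_0$. It therefore has $r_n\le r_0$, by Lemma \ref{two}(ii) with $\lambda=3$ and $\delta=0$.

\subsection{Avoiding $\epsilon$-convex subsets}\label{sec:gen}

We first record what is needed about tubes. For a complete totally geodesic submanifold $L$ of positive dimension, let $\ftp_L(\eta)$ be the distance between the closest points $p$ and $q$ to $\xi$ and $\eta$ on $L$. It is continuous, with value $\infty$ on $\bd L$.

\begin{lemm}\label{tube}
Let $C=\N_\epsilon L$, $\xi\notin C\cup\bd L$ and $\eta\in\Sigma$.
\begin{itemize}
\item[(i)] $\diam\bd L\ge e^{-\epsilon}r$.
\item[(ii)] If $L$ is a line, then $\rho(\eta,C)\le\rho(\eta,\bd L)\le3e^\epsilon\rho(\eta,C)$.
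\item[(iii)] $\ftp_L-2\lambda-2\le\ell_C\le\ftp_L+2\epsilon$.
\end{itemize}
\end{lemm}

\begin{proof}
(i) Apply \eqref{e2} at $x=p$ to the ends of a line of $L$ through $p$, noting that $b(p)\le\tau+\epsilon$.

(ii) The left inequality holds by continuity. For $y\in L$, one end $\zeta$ of $L$ has $\angle_y(\xi,\zeta)\ge\pi/2$. Then $\rho(y,\zeta)\le\sqrt2\,e^{-b(y)}\le\sqrt2\,\rho(\eta,y)$, by \eqref{e2}, Lemma \ref{cat}(ii) and \eqref{e1}. So $\rho(\eta,\bd L)\le3\rho(\eta,L)\le3e^\epsilon\rho(\eta,C)$.

(iii) All terms are infinite on $\bd L$, so let $D=d(p,q)<\infty$. Let $b'$ be a Busemann function of $\eta$. Along $\gamma_\eta$, the function $b+b'$ equals its minimum, which is at most $b(p)+b'(q)+D$. On $C$, we have $b\ge b(p)-\epsilon$ and $b'\ge b'(q)-\epsilon$. This gives the upper bound.

For the lower bound, we may assume $D\ge2$. Lemma \ref{cat}(ii) at $p$ gives $b(q)\ge b(p)+D-\log2$, that is, $e^{-(\xi|p)_q}\le\sqrt2\,e^{-D}$. Lemma \ref{cat}(i) and (ii) at $q$ then give $e^{-(\xi|\eta)_q}\ge1/\sqrt2-\sqrt2\,e^{-D}\ge1/2$. So $\rho(\eta,q)\le2e^{-b(q)}\le4e^{-D}r$ by \eqref{e2}, and Lemma \ref{times} applies.
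\end{proof}

Thus $\ftp_L$ is an admissible $f$ in Theorem \ref{B}(b). So is $\ell_C$, which is continuous by strict convexity. When $L$ is a line, so is the crossratio map $\log^+\big(\diam\bd L/\rho(\cdot,\bd L)\big)$ of \cite{PP2}, by (i), (ii), the bound $\diam\bd L\le2r$ and Lemma \ref{times}.

\begin{proof}[Proof of Theorem \ref{B}]
(1) Let $k=0$ in case (a) and $k=\epsilon+4$ in case (b). We obtain the bound $c_1=2\Delta+2+k$ in place of $c$. Note that $\ell_0>\Delta$ on $\{f=h\}$. For $n$ in $I=\{n\ge1:r_n\le r_0\}$, we now put
$$U_n=\{T_n>\tau_n+c_1\},\qquad V_n=\{T_n>\tau_n+\Delta+k\}.$$
By Lemma \ref{two}(i), these open sets satisfy the hypothesis of Lemma \ref{cover}. It suffices to find a continuum $Z\subset\{f=h\}$ contained in no $V_n$. Indeed, some $\eta\in Z$ then has $\ell_n(\eta)\le c_1$ for all $n\in I$, by Lemmas \ref{cover} and \ref{times}. The other indices concerned have $\ell_n(\eta)\le\Delta$, by Lemma \ref{two}(ii).

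If $z\in Z\subset V_n$ with $n\in I$, then Lemmas \ref{two}(i) and \ref{times} give
\begin{equation}\label{e4}
\tfrac13\diam Z\le r_n\le e^\Delta\rho(z,C_0)\le e^{\Delta-\ell_0(z)}r_0 .
\end{equation}

\emph{Case (a).} Lemma \ref{sphere} gives $Z$ with $\diam Z\ge e^{-h/2}r_0/8$, on which $\ell_0\ge h-3$. As $h/2\ge\Delta+10$, this excludes \eqref{e4}.

\emph{Case (b), $\dim L\ge2$.} Apply Lemma \ref{level} to the connected set $K=\bd L$, on which $f=\infty$. By Lemma \ref{tube}(i), $\diam Z\ge e^{-\epsilon}r_0/4$. As $\ell_0\ge4\Delta+8+\epsilon$ on $Z$, this excludes \eqref{e4}.

\emph{Case (b), lines.} Apply Lemma \ref{level} with $K$ one end of $L$. Then $\diam Z\ge\rho(z,C_0)/2$ for $z\in Z$. If $Z\subset V_n$, then by Lemma \ref{tube}(ii) and \eqref{e4}, $Z$ lies in the union of two open balls of radius $3e^{\epsilon-\Delta-k}r_n\le3e^{-4}\rho(z,C_0)$. Being connected, it has diameter at most $12e^{-4}\rho(z,C_0)<\rho(z,C_0)/2$, a contradiction.

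\smallskip
(2) Apply (1) from some $\xi\in\bd X-\bd C_0$, to get a line $\gamma$ ending at a point $\eta\notin\bd C_0$. Apply (1) again from $\eta$, to get a line $\gamma'$ ending at a point $\xi'$. We keep $\eta$ as the viewpoint. Each $r_n$ is finite, since otherwise $\gamma$ would eventually stay in $C_n$.

Suppose that $\ell_n(\gamma')>c_1+2\Delta+2$ for some $n\ge1$. Then $\gamma'$ leaves $C_n$ at most $\delta$ after entering $C_0$, hence by time $\tau_0+\lambda+\delta$. So $\tau_n+\lambda<\tau_0$. Both $\xi$ and $\xi'$ lie in $\{T_0>\tau_0+\Delta\}$, and Lemma \ref{two}(i) gives
$$T_n(\xi)\ge T_n(\xi')-\Delta-2>\tau_n+c_1+\Delta .$$
By Lemma \ref{times}, the reverse of $\gamma$ is in $C_n$ at time $\tau_n+\lambda$, before it reaches $C_0$, and it stays there longer than $c_1$. This contradicts the choice of $\gamma$. As $c_1+2\Delta+2\le c$, the line $\gamma'$ is as required.
\end{proof}

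\section{Applications to quotient manifolds}\label{sec:app}

Let $X$ be the universal cover of $M$.

\subsection{Prescribing heights, distances and spiraling times}\label{sec:max}

If $M$ has finite volume, the maximal Margulis neighborhood of $e$ lifts to horoballs $H_n$ with disjoint interiors, and $\hgt_e$ lifts to $\sup_n\varphi_{H_n}$. Proposition \ref{disj}(2) with $f=\ph_{H_0}$ shows that $\operatorname{MaxSp}(M,e)$ contains $[3,+\infty[$. A geodesic going out to $e$ gives the value $+\infty$ in both spectra.

For Theorem \ref{C}(2), we may assume that $R=\operatorname{inj}_Mx$ is finite. Apply the same proposition to the balls of radius $R$ about the lifts of $x$, with $h=2(R-d)$. The line obtained has distance $d$ from one lift, attained only once, and distance at least $R-\log4>d$ from the others.

For Theorem \ref{C}(3), the lifts $L_n$ of $L$ have disjoint $\epsilon$-neighborhoods. The \emph{fellow-traveling times} of a line with lift $\gamma$ are the numbers $\ftp_{L_n}(\gamma)$, for those $n$ such that $\gamma$ meets $\N_\epsilon L_n$. By Lemma \ref{tube}(iii), Theorem \ref{B}(b) applies with $f=\ftp_{L_0}$, $\delta=0$ and $\kappa=2\epsilon+2\lambda+2$, and we may take $c'=c+\kappa$.

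\subsection{Prescribing the asymptotic height}

In finite volume, the limit set of the covering group is $\bd X$, so the centers of the horoballs $H_n$ above are dense. The next result therefore completes the proof of Theorem \ref{C}.

\begin{theo}
Let $(H_n)$ be horoballs in $X$ with disjoint interiors, whose centers are dense in $\bd X$. For every $\xi\in X-\bigcup H_n$ and every real $h\ge3$, there is a geodesic ray $\gamma$ from $\xi$ with $\limsup_{t\to+\infty}\sup_n\varphi_{H_n}(\gamma(t))=h$.
\end{theo}

\begin{proof}
The family is locally finite, since horoballs that meet a given ball contain unit balls with disjoint interiors in a slightly larger one. In particular, such points $\xi$ exist, and $r_n\to0$. We construct points $\eta_k\in\bd X$ and distinct indices $n_1,n_2,\dots$ such that
\begin{itemize}
\item[(i)] $|\hgt_{n_j}(\eta_k)-h|<1/j$ for $1\le j\le k$, and $g_m(\eta_k)>1/10$ for $m\notin\{n_1,\dots,n_k\}$;
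\item[(ii)] $g_m(\eta_k)\ge1/3$ for all but finitely many $m$.
\end{itemize}
Proposition \ref{uncloud} gives $\eta_0$. Given $\eta_k$, let $F$ be the finite set made of $n_1,\dots,n_k$ and the exceptions in (ii). Choose $s>0$ such that the conditions in (i) with indices in $F$ persist within distance $3s$ of $\eta_k$. By density, there are indices $n\notin F$ with
$$\rho(\eta_k,o_n)\le s+r_n/6 .$$
Let $n=n_{k+1}$ be one with the largest $r_n$. As $g_n(\eta_k)\ge1/3$, we have $r_n\le6s$. Let $\eta_{k+1}$ be given by Proposition \ref{disj}(1), with $H_n$ in the role of $H_0$ and $\ph_{H_n}(\eta_{k+1})=2h$. Then
$$\rho(\eta_k,\eta_{k+1})\le s+r_n/6+r_n/14\le s+r_n/4<3s.$$
So (ii) holds for $\eta_{k+1}$, and (i) can fail only at an index $m\notin F$ with $r_m>r_n$ and $g_m(\eta_{k+1})<1/3$. For such an $m$, Lemma \ref{nest} gives $r_n<r_m/4$, and the choice of $n$ gives $\rho(\eta_k,o_m)>s+r_m/6$. Hence $g_m(\eta_{k+1})>\frac16-\frac1{16}>\frac1{10}$, and (i) holds as well.

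Let $\eta$ be the limit of a subsequence of $(\eta_k)$. Then $|\hgt_{n_j}(\eta)-h|\le1/j$ for all $j$, and all the other heights of $\gamma_\eta$ are at most $\log10<3$. The ray $\gamma_\eta$ spends a finite time in each horoball, and the family is locally finite. So the upper limit is $h$.
\end{proof}

\end{document}
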